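\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\HH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\spn}{\operatorname{span}}

\begin{document}
\title{Testing Conditions for Compositions of Dyadic Paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize by testing conditions the $L^2$ norm of a composition of any
number of dyadic paraproducts, with the optimal dependence on the number of
factors. For two factors of any type we also characterize the norm from $L^p$
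to $L^q$, for all $1<p,q<\infty$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A product of two Toeplitz operators on the Hardy space may be bounded when
neither factor is. Sarason \cite{Sar} proposed a simple criterion for this to
happen, and Nazarov \cite{Naz} showed that it is not sufficient. This paper
concerns the dyadic model of the problem, in which the factors are Haar
paraproducts.

Let $\mathcal D$ be the family of dyadic intervals of $\mathbb R$. Write
$I_\pm$ for the halves of $I$ and $\hat I$ for its parent, and put
\[
h_I=h_I^0=|I|^{-1/2}(\one_{I_+}-\one_{I_-}),\qquad h_I^1=|I|^{-1}\one_I .
\]
We also write $\hat f(I)=\la f,h_I\ra$, $\la f\ra_I=\la f,h_I^1\ra$ and
$\QQ_If=\sum_{J\subset I}\hat f(J)h_J$. A \emph{step function} is a finite
linear combination of indicators of dyadic intervals.

\begin{definition}
The \emph{paraproduct} with symbol $b=\{b_I\}_{I\in\mathcal D}$ and type
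$(\alpha,\beta)\in\{0,1\}^2$ is
\[
\PP_b^{(\alpha,\beta)}f=\sum_{I\in\mathcal D}b_I\la f,h_I^\beta\ra h_I^\alpha .
\]
The composition $\PP_b^{(\alpha,\beta)}\PP_d^{(\gamma,\delta)}$ has
\emph{type} $(\alpha,\beta,\gamma,\delta)$.
\end{definition}

Bilyk, Lacey, Li and Wick \cite{BLLW} asked when such a composition is bounded
and treated a random version of the question. Pott, Reguera, Sawyer and Wick
\cite{PRSW} answered it on $L^2$ for seven of the sixteen types:
$(\alpha,0,0,\delta)$, $(0,1,1,0)$, $(0,1,0,0)$ and $(0,0,1,0)$. They
conjectured a testing theorem for type $(0,1,0,1)$. To our recollection
\v Colovi\'c \cite{Col} has since settled that type on $L^2$, and we claim no
priority for that case. Here we treat any number of factors on $L^2$, and all
sixteen types for all exponents.

Unless stated otherwise, symbols are finitely supported. This gives the
products a meaning; no constant depends on the supports or on the norms of the
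individual factors.

Let $T=\PP_1\cdots\PP_n$ be a product of paraproducts of any types. With $\one$
the constant function, define
\begin{align*}
E&=\spn\{\one,\ \PP_1\one,\ \PP_1\PP_2\one,\ \dots,\ \PP_1\cdots\PP_{n-1}\one\},\\
F&=\spn\{\one,\ \PP_n^*\one,\ \PP_n^*\PP_{n-1}^*\one,\ \dots,\ \PP_n^*\cdots\PP_2^*\one\},
\end{align*}
and set $E_I=\one_IE$, $F_I=\one_IF$. These spaces have dimension at most $n$.

\begin{theorem}\label{L2}
Let $C_1$ and $C_2$ be the best constants such that, for all $I\in\mathcal D$,
\begin{align*}
\|\one_{\hat I}T\phi\|_2&\le C_1\|\phi\|_2,\qquad \phi\in F_I;\\
\|\one_{\hat I}T^*\phi\|_2&\le C_2\|\phi\|_2,\qquad \phi\in E_I .
\end{align*}
Then $\max(C_1,C_2)\le\|T\|_{L^2\to L^2}\le 8n(C_1+C_2)$.
\end{theorem}

In particular we get the estimate conjectured in \cite{PRSW}, with explicit
test functions. Here $b$ is identified with $\sum b_Jh_J$.

\begin{corollary}\label{0101}
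For $T=\PP_b^{(0,1)}\PP_d^{(0,1)}$,
\[
\|T\|_{L^2\to L^2}\approx\sup_I\frac{\|T\one_I\|_2}{\|\one_I\|_2}
+\sup_{I:\,\QQ_Ib\ne0}\frac{\|T^*\QQ_Ib\|_2}{\|\QQ_Ib\|_2}.
\]
\end{corollary}

The result for other exponents needs more notation. Let
$T=\PP_b^{(\alpha,\beta)}\PP_d^{(\gamma,\delta)}$ and $1<p,q<\infty$. Put
$u=\PP_b^{(\alpha,\beta)}\one$ and $v=(\PP_d^{(\gamma,\delta)})^*\one$, so that
$E=\spn\{\one,u\}$ and $F=\spn\{\one,v\}$. Let
$(S_If)^2=\sum_{J\subset I}|\hat f(J)|^2\one_J/|J|$. For $\lambda\ge0$ define
\begin{align*}
u_{I,\lambda}&=\sum_{J\subset I}
\big\la(\lambda+(S_Iu)^2)^{\frac{q-2}2}\big\ra_J\,\hat u(J)h_J,\\
v_{I,\lambda}&=\sum_{J\subset I}
\big\la(\lambda+(S_Iv)^2)^{\frac{p'-2}2}\big\ra_J\,\hat v(J)h_J,
\end{align*}
omitting the terms with a zero Haar coefficient. A \emph{forward test function
at $I$} is a scalar multiple of $\one_I$ or of some $v_{I,\lambda}$. A
\emph{backward test function at $I$} is a scalar multiple of $\one_I$ or of
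some $u_{I,\lambda}$. For a finite family of functions write
$\|\{\phi_i\}\|_p=\|(\sum_i|\phi_i|^2)^{1/2}\|_p$.

\begin{theorem}\label{Lp}
Let $T$ be a composition of two paraproducts of any types, and let
$1<p,q<\infty$. Let $C_1$ and $C_2$ be the best constants in
\begin{align*}
\|\{\one_{\hat I_i}T\phi_i\}\|_q&\le C_1\|\{\phi_i\}\|_p,\\
\|\{\one_{\hat I_i}T^*\psi_i\}\|_{p'}&\le C_2\|\{\psi_i\}\|_{q'},
\end{align*}
over all finite families of intervals $I_i$, forward test functions $\phi_i$
at $I_i$, and backward test functions $\psi_i$ at $I_i$. Then
\[
\|T\|_{L^p\to L^q}\approx C_1+C_2,
\]
with constants depending only on $p$ and $q$. If $p\le2\le q$, families with
one member suffice.
\end{theorem}

The next two theorems show that the factor $n$ in Theorem \ref{L2} and the
square sums in Theorem \ref{Lp} are needed.

\begin{theorem}\label{sharp}
There is an absolute $c>0$ such that for every $n$ some nonzero product $T$ of
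$n$ paraproducts satisfies $\|T\|_{L^2\to L^2}\ge cn(C_1+C_2)$, with $C_1,C_2$
as in Theorem \ref{L2}.
\end{theorem}

\begin{theorem}\label{nogo}
Let $1<p<2$. There is an infinitely supported symbol $b$, with $\sum b_Jh_J$
bounded and supported in $[0,1)$, that has the following property. For each
dyadic $I\subset[0,1)$ choose any compact sets $X_I\subset L^p(I)$ and
$Y_I\subset L^{p'}(I)$ of unit vectors. Then there are finitely supported
symbols $d$ for which $T=\PP_b^{(0,1)}\PP_d^{(0,0)}$ has arbitrarily large
norm on $L^p[0,1)$, although
\[
\|Tf\|_p+\|T^*g\|_{p'}\le C_p\qquad\text{for all $I$, $f\in X_I$, $g\in Y_I$}.
\]
\end{theorem}

By duality the same holds for $p>2$ and type $(0,0,1,0)$. Thus for $p\neq2$ no
choice of finite-dimensional test spaces made from $b$ gives an analogue of
Theorem \ref{L2}.

Our splitting of the bilinear form is that of Nazarov, Treil and Volberg
\cite{NTV}, which was extended to matrix measures in \cite{BCTW}. Theorem
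\ref{L2} follows from a localization lemma and the embedding theorem of Culiuc
and Treil \cite{CT}. Testing on square sums is due to Vuorinen \cite{V2}, and
the failure of ordinary testing for two weight Haar multipliers when $p\ne2$ is
described in \cite{V1}. Test functions corresponding to $\lambda=0$, with a
related stopping rule, were used by Hyt\"onen and Vuorinen \cite{HV} for a
positive operator and $p\ge2$. The main new tool is Proposition \ref{dec}, an
unconditional decomposition that is valid for all exponents.

Section \ref{s:red} contains the reduction common to Theorems \ref{L2} and
\ref{Lp}. These are proved in Sections \ref{s:L2} and \ref{s:Lp}. The two
examples are constructed in Section \ref{s:ex}.

\section{Reduction to Local Terms}\label{s:red}

\begin{lemma}\label{loc}
If $f$ vanishes on $I$, then $\one_ITf\in E_I$ and $\one_IT^*f\in F_I$.
\end{lemma}

\begin{proof}
In the sum defining $\PP_nf$, the terms with $J\subset I$ vanish and all other
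terms are constant on $I$. So $\PP_nf=c\one+f'$ with $f'=0$ on $I$, and
\[
Tf=c\,\PP_1\cdots\PP_{n-1}\one+\PP_1\cdots\PP_{n-1}f'.
\]
Induction on $n$ gives the first claim. The second is the first applied to
$T^*$, which is also a product of paraproducts.
\end{proof}

By duality, for $f$ and $g$ supported in $I$,
\begin{equation}\label{supp}
f\perp F_I\ \Rightarrow\ Tf=\one_ITf,\qquad
g\perp E_I\ \Rightarrow\ T^*g=\one_IT^*g .
\end{equation}

Paraproducts act separately on the two half-lines. It therefore suffices to
estimate $\la Tf,g\ra$ for step functions $f,g$ supported in one dyadic
interval $I_0$. Sums over $I$ will run over $I\subset I_0$.

Call $\{g_I\}$ an \emph{$E$-approximation} of $g$ if each $g_I$ is supported in
$I$, $\one_Ig-g_I\perp E_I$, and $g_I=\one_Ig$ for all small $I$. Then
\[
\Delta_Ig=g_{I_+}+g_{I_-}-g_I
\]
is supported in $I$ and orthogonal to $E_I$, and it vanishes for small $I$.
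Define $F$-approximations $\{f_I\}$ and the differences $\Delta_If$ in the same
way.

\begin{lemma}\label{split}
For any $F$-approximation of $f$ and $E$-approximation of $g$,
\begin{align*}
\la Tf,g\ra={}&\la Tf_{I_0},g_{I_0}\ra+\sum_I\la T\Delta_If,\Delta_Ig\ra\\
&+\sum_I\la Tf_I,\Delta_Ig\ra+\sum_I\la T\Delta_If,g_I\ra .
\end{align*}
\end{lemma}

\begin{proof}
Let $f^{k}$ and $g^k$ be the sums of $f_I$ and $g_I$ over $|I|=2^{-k}|I_0|$.
Then $\la Tf^{k+1},g^{k+1}\ra-\la Tf^k,g^k\ra$ is the sum of
\[
\la T\Delta_Jf,\Delta_Ig\ra+\la Tf_J,\Delta_Ig\ra+\la T\Delta_Jf,g_I\ra
\]
over $I,J$ of that length. The terms with $I\neq J$ vanish by \eqref{supp}. Now
sum in $k$, noting that $f^k=f$ and $g^k=g$ for large $k$.
\end{proof}

We call the four parts the top term, the diagonal sum, the forward sum and the
backward sum.

\section{Transplantation to Matrix Weights}\label{s:L2}

We use the following result.

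\begin{theorem}[Culiuc and Treil, {\cite[Theorem 1.1]{CT}}]\label{CT}
Let $W$ be a locally integrable function whose values are positive semidefinite
$n\times n$ matrices, and let $W(I)=\int_IW$. Let $A_I$ be positive
semidefinite matrices with $\sum_{J\subset I}W(J)A_JW(J)\le B\,W(I)$ for all
$I$. Then
\[
\sum_I\Big|A_I^{1/2}\int_IW\mathbf f\Big|^2
\le4e^2n^2B\int\la W\mathbf f,\mathbf f\ra .
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{L2}]
The lower bound is clear. Let $\mathbb E_I$ and $\mathbb F_I$ be the orthogonal
projections onto $E_I$ and $F_I$. Since $\one\in E\cap F$, the functions
$f_I=\mathbb F_If$ and $g_I=\mathbb E_Ig$ are approximations in the sense of
Section \ref{s:red}.

The operator $\mathbb D_I=\mathbb E_{I_+}+\mathbb E_{I_-}-\mathbb E_I$ projects
onto $(E_{I_+}\oplus E_{I_-})\ominus E_I$. These spaces are mutually
orthogonal, because a member of the one at $I$ restricts to a member of $E_J$
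on any $J\subsetneq I$. Hence $\sum\|\Delta_Ig\|_2^2\le\|g\|_2^2$, and likewise
for $f$.

The top term is at most $C_1\|f\|_2\|g\|_2$. Since
$\Delta_If\in F_{I_+}\oplus F_{I_-}$, we have
$\|\one_IT\Delta_If\|_2\le\sqrt2C_1\|\Delta_If\|_2$. So the diagonal sum is at
most $\sqrt2C_1\|f\|_2\|g\|_2$.

For the forward sum put $R_I=\mathbb D_IT$. By Lemma \ref{loc}, $R_I\phi$
depends only on $\one_I\phi$. For $\phi\in F_I$,
\begin{equation}\label{carl}
\sum_{J\subset I}\|R_J\phi\|_2^2\le\|\one_IT\phi\|_2^2\le C_1^2\|\phi\|_2^2 .
\end{equation}
Let $V(x)$ be the row vector of the $n$ functions that span $F$, and let
$W=V^*V$. Since $V$ never vanishes, we can write $f=V\mathbf f$. Then
\[
\int\la W\mathbf f,\mathbf f\ra=\|f\|_2^2,\qquad
\mathbb F_If=\one_IV\,W(I)^{-1}\int_IW\mathbf f,
\]
where $W(I)^{-1}$ is the Moore--Penrose inverse. Define $A_I$ by
\[
\la A_I\xi,\xi\ra=\|R_I(\one_IVW(I)^{-1}\xi)\|_2^2,\qquad\xi\in\mathbb C^n.
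\]
Then $\la W(J)A_JW(J)\xi,\xi\ra=\|R_J(\one_JV\xi)\|_2^2$, so \eqref{carl} is
the hypothesis of Theorem \ref{CT} with $B=C_1^2$. It follows that
\[
\sum_I|\la Tf_I,\Delta_Ig\ra|
\le\Big(\sum_I\|R_I\mathbb F_If\|_2^2\Big)^{1/2}\|g\|_2
\le2enC_1\|f\|_2\|g\|_2 .
\]
By symmetry the backward sum is at most $2enC_2\|f\|_2\|g\|_2$. Finally,
$1+\sqrt2+2en\le8n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{0101}]
Here $F_I=\mathbb C\one_I$ and
$E_I=\mathbb C\one_I\oplus\mathbb C\,\QQ_Ib$. The constant $C_2$ entered the
last proof only through the analogue of \eqref{carl}, which now reads
$\|\QQ_IT^*\phi\|_2\le C_2\|\phi\|_2$ for $\phi\in E_I$. Both factors of $T^*$
have type $(1,0)$, so $T^*\one_I$ is constant on $I$. Hence only
$\phi=\QQ_Ib$ needs to be tested.
\end{proof}

\section{Type $(\alpha,\beta,\gamma,\delta)$ Compositions on $L^p$}\label{s:Lp}

In this section implied constants depend only on the exponents. We use
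Khintchine's inequality and three standard facts on $L^r$, $1<r<\infty$:
Doob's maximal inequality, Burkholder's inequalities for martingale transforms
and square functions, and Stein's inequality
$\|\{\la\phi_i\ra_{I_i}\one_{I_i}\}\|_r\lesssim\|\{\phi_i\}\|_r$.

The orthogonal projections of Section \ref{s:L2} need not be uniformly bounded
on $L^p$. The next proposition replaces them by approximations that depend
nonlinearly on the function.

\begin{proposition}\label{dec}
Let $1<q<\infty$, and let $u,g$ be step functions with $g$ supported in $I_0$.
There exist
\begin{itemize}
\item a finite family $\HH$ of subintervals of $I_0$, with $I_0\in\HH$,
\item for each $H\in\HH$, a multiple $\varphi_H$ of some $u_{H,\lambda}$,
\item numbers $m_I$, zero for small $I$, with $|m_I|\le A=A(q)$,
\end{itemize}
with the following properties. Let $H(I)$ be the smallest member of $\HH$
containing $I$, and let $\tau_I=m_I\QQ_I\varphi_{H(I)}$. Then, for all scalars
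$|c_I|\le1$,
\begin{enumerate}
\item[(a)] $\la\tau_I,u\ra=\la\QQ_Ig,u\ra$ for all $I\subset I_0$;
\item[(b)] $\|\sum_Hc_H\varphi_H\|_{q'}\lesssim\|g\|_{q'}$;
\item[(c)] $\|\sum_Ic_I(\tau_{I_+}+\tau_{I_-}-\tau_I)\|_{q'}\lesssim\|g\|_{q'}$.
\end{enumerate}
\end{proposition}

\subsection{Proof of Theorem \ref{Lp}}

Khintchine's inequality gives $C_1+C_2\lesssim\|T\|_{L^p\to L^q}$. The last
sentence of the theorem holds because, by Minkowski's inequality,
$\|\{\phi_i\}\|_r$ is at most $(\sum\|\phi_i\|_r^2)^{1/2}$ for $r\ge2$ and at
least that quantity for $r\le2$. It remains to prove the upper bound.

Apply Proposition \ref{dec} to $g$ and put $g_I=\la g\ra_I\one_I+\tau_I$. By
(a) this is an $E$-approximation, and
$\Delta_Ig=\hat g(I)h_I+\tau_{I_+}+\tau_{I_-}-\tau_I$. By (c), Burkholder's
inequality and Khintchine's inequality,
\begin{equation}\label{unc}
\Big\|\Big\{\sum_{I\in\mathcal A_i}c_I\Delta_Ig\Big\}\Big\|_{q'}\lesssim\|g\|_{q'}
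\end{equation}
whenever the families $\mathcal A_i$ are disjoint and $|c_I|\lesssim1$. Suppose
also that $\phi_i$ is a forward test function at $I_i$ and that $\mathcal A_i$
consists of subintervals of $\hat I_i$. Then the Cauchy--Schwarz and H\"older
inequalities give
\begin{equation}\label{key}
\Big|\sum_i\sum_{I\in\mathcal A_i}c_I\la T\phi_i,\Delta_Ig\ra\Big|
\lesssim C_1\|\{\phi_i\}\|_p\|g\|_{q'} .
\end{equation}

Next apply the proposition with $(f,v,p')$ in place of $(g,u,q)$. For the rest
of this proof $\HH$, $\varphi_H$, $m_I$ and $A$ refer to $f$. We obtain the
$F$-approximation
\[
f_I=\la f\ra_I\one_I+m_I\QQ_I\varphi_{H(I)},
\]
which satisfies the analogue of \eqref{unc}. By (b), the function
$\Phi=(\sum|\varphi_H|^2)^{1/2}$ has $\|\Phi\|_p\lesssim\|f\|_p$.

\emph{The top term.} The function $f_{I_0}$ is a sum of two forward test
functions of norm $\lesssim\|f\|_p$, and $\|g_{I_0}\|_{q'}\lesssim\|g\|_{q'}$.
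So this term is $\lesssim C_1\|f\|_p\|g\|_{q'}$.

\emph{The forward sum.} Write $f_I=a_I\one_I+m_I\one_I\varphi_{H(I)}$, where
\[
a_I=\la f\ra_I-m_I\la\varphi_{H(I)}\ra_I .
\]
Then $|a_I|\le\la\Psi\ra_I$ with $\Psi=|f|+A\Phi$. Let $\mathcal L$ be the
principal intervals of $\Psi$: start from $I_0$, and inside each
$L\in\mathcal L$ select the maximal intervals on which the average of $\Psi$
exceeds $2\la\Psi\ra_L$. Let $L(I)$ be the smallest principal interval
containing $I$. Then $|a_I|\le2\la\Psi\ra_{L(I)}$. The averages grow
geometrically along $\mathcal L$, so Doob's inequality gives
$\|\{\la\Psi\ra_L\one_L\}\|_p\lesssim\|f\|_p$. By \eqref{supp},
\[
\la Tf_I,\Delta_Ig\ra=a_I\la T\one_{L(I)},\Delta_Ig\ra
+m_I\la T\varphi_{H(I)},\Delta_Ig\ra .
\]
Apply \eqref{key} to the families $\{\la\Psi\ra_L\one_L\}$ and $\{\varphi_H\}$.
This bounds the forward sum by a constant times $C_1\|f\|_p\|g\|_{q'}$. The
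backward sum is symmetric, with $C_2$.

\emph{The diagonal sum.} Put
$r_I=\Delta_If-\sum_{G\in\HH,\,\hat G=I}m_G\varphi_G$. By the analogue of
\eqref{unc} and the bound for $\Phi$, we have $\|\{r_I\}\|_p\lesssim\|f\|_p$.
Now
\[
r_I=\sum_\pm\big(\la r_I\ra_{I_\pm}\one_{I_\pm}+\QQ_{I_\pm}r_I\big),
\]
and $\QQ_{I_\pm}r_I$ is a multiple of $\QQ_{I_\pm}\varphi_{H(I)}$. This is a
forward test function at $I_\pm$. Indeed, for $J\subset H$ the difference
$(S_Hv)^2-(S_Jv)^2$ is a nonnegative constant on $J$, so
$\QQ_Jv_{H,\lambda}=v_{J,\lambda'}$ for some $\lambda'$.

Thus $\Delta_If$ is a sum of six forward test functions at the halves of $I$,
some possibly zero. By Stein's inequality, each of the six resulting families
has $\|\{\cdot\}\|_p\lesssim\|f\|_p$. Apply \eqref{key} to each, with the
$\mathcal A_i$ singletons. Lemma \ref{split} completes the proof. \qed

\subsection{An Adapted Decomposition}

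We now prove Proposition \ref{dec}. Put $\theta=(q-2)/2$ and
\begin{gather*}
\sigma_J=|\hat u(J)|^2\one_J/|J|,\qquad S_I^2=\sum_{J\subset I}\sigma_J,\\
y_I=\la\QQ_Ig,u\ra,\qquad Y_I=\sum_{J\subset I}|\hat g(J)\hat u(J)|.
\end{gather*}
If $Y_{I_0}=0$, take $\HH=\{I_0\}$, $\varphi_{I_0}=0$ and $m_I=0$. So assume
$Y_{I_0}>0$.

For $a_i>0$, $s_i=a_1+\dots+a_i$ and $\kappa>0$ we have
$s_i^\kappa-s_{i-1}^\kappa\approx a_is_i^{\kappa-1}$. Hence
\begin{equation}\label{tel}
\sum_ia_is_i^{\kappa-1}\approx\Big(\sum_ia_i\Big)^\kappa ,
\end{equation}
with constants depending on $\kappa$.

\emph{Step 1: The stopping intervals.} We construct $\HH$ and numbers $M_H>0$
from the top down. Given these numbers, define on $H$
\[
K_H=\sum_{H'\in\HH,\ H'\supseteq H}M_{H'}^2S_{H'}^2,\qquad
w_H=K_H^\theta,\qquad\omega_H=M_Hw_H .
\]
The last two functions are only used where $K_H>0$. Let $\nu_H$ be the measure
on $\{J:J\subset H\}$ that gives $J$ the mass $\int\sigma_Jw_H$. Write
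\[
\nu_H[I]=\nu_H\{J:J\subset I\}=\int S_I^2w_H .
\]

Suppose that $H$ has been selected, that $Y_H>0$, and that the numbers of its
ancestors in $\HH$ are fixed. Since $1+2\theta>0$, the quantity $M_H\nu_H[H]$
increases continuously from $0$ to $\infty$ with $M_H$. Choose $M_H$ so that
\[
M_H\nu_H[H]=Y_H .
\]
The children of $H$ in $\HH$ are the maximal $G\subsetneq H$ with
$Y_G>AM_H\nu_H[G]$, where $A>1$ is fixed below. The process ends, since $Y_G=0$
for small $G$.

Let $G$ be such a child, and let $t=M_G/M_H$. On $G$ we have
$K_H\le K_G\le(1+t^2)K_H$. So $\omega_G/\omega_H$ lies between $t$ and
$t(1+t^2)^\theta$. The stopping rule says that
$\int S_G^2\omega_G>A\int S_G^2\omega_H$, so one of these two numbers exceeds
$A$. Both increase from $0$ to $\infty$ with $t$. Hence, for $A=A(q)$ large
enough, both are at least $2$:
\begin{equation}\label{grow}
M_G\ge2M_H,\qquad\omega_G\ge2\omega_H\ \text{ on }G\cap\{K_H>0\}.
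\end{equation}

Define
\[
\varphi_H=\sum_{J\subset H}\la\omega_H\ra_J\,\hat u(J)h_J .
\]
On $H$, the function $K_H$ is a positive multiple of $\lambda+S_H^2$ for some
$\lambda\ge0$. So $\varphi_H$ is a multiple of $u_{H,\lambda}$. Also
$\la\QQ_I\varphi_H,u\ra=M_H\nu_H[I]$.

For $I$ in $\mathcal C_H=\{I:H(I)=H\}$ we have $|y_I|\le Y_I\le AM_H\nu_H[I]$.
Put $m_I=y_I/(M_H\nu_H[I])$, with $0/0=0$. Then $|m_I|\le A$, and (a) holds.

\emph{Step 2: The total energy.} Let
\[
K=\sum_HM_H^2S_H^2,\qquad\Theta=\sum_HM_H^2\nu_H[H].
\]
By \eqref{tel}, $\Theta\approx\int K^{q/2}$. By \eqref{grow},
$\sum_{H\supseteq J}M_H\le2(\sum_{H\supseteq J}M_H^2)^{1/2}$. Therefore
\begin{align*}
\Theta=\sum_HM_HY_H&=\sum_J|\hat g(J)\hat u(J)|\sum_{H\supseteq J}M_H\\
&\le2\int S_{I_0}g\;K^{1/2}\lesssim\|g\|_{q'}\Theta^{1/q}.
\end{align*}
Since $\Theta$ is finite, $\Theta^{1/q'}\lesssim\|g\|_{q'}$.

\emph{Step 3: A multiplier estimate.} Let $r=\max(2,q')$ and $s=2r$. We claim
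that if functions $\xi_H$ satisfy $\int|\xi_H|^s\,d\nu_H\le\nu_H[H]$ for every
$H$, then
\begin{equation}\label{mult}
\Big\|\sum_H\sum_{J\subset H}\xi_H(J)\,\hat\varphi_H(J)h_J\Big\|_{q'}
\lesssim\Theta^{1/q'} .
\end{equation}
Taking $\xi_H=c_H$ then gives (b).

Suppose first that $|\xi_H|\le\one_{\mathcal B_H}$, where
$\nu_H(\mathcal B_H)\le\eta\,\nu_H[H]$ for every $H$. Put
$a_H=\omega_H^2\sum_{J\in\mathcal B_H}\sigma_J$, so that
\begin{equation}\label{small}
\sum_H\int a_H/w_H\le\eta\,\Theta .
\end{equation}
By \eqref{grow} and the Cauchy--Schwarz inequality, the pairing of the function
in \eqref{mult} with $k\in L^q$ is at most
\[
\int\sum_J|\hat u(J)\hat k(J)|\frac{\one_J}{|J|}\sum_{H:\,J\in\mathcal B_H}\omega_H
\le2\int S_{I_0}k\,\Big(\sum_Ha_H\Big)^{1/2}.
\]
So its norm is $\lesssim\|(\sum a_H)^{1/2}\|_{q'}$.

If $q\ge2$, then $w_H\le K^\theta$. H\"older's inequality and \eqref{small}
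give
\[
\int\Big(\sum a_H\Big)^{q'/2}
\le\Big(\int K^{-\theta}\sum a_H\Big)^{q'/2}\Big(\int K^{q/2}\Big)^{1-q'/2}
\lesssim\eta^{q'/2}\Theta .
\]
If $q<2$, we use $a_H\le M_H^2S_H^2K_H^{q-2}$. By \eqref{tel},
$\sum_{H'\supseteq H}a_{H'}\lesssim K_H^{q-1}$ on $H$. Since
$(q-1)(q'/2-1)=-\theta$, a second use of \eqref{tel} gives
\[
\int\Big(\sum a_H\Big)^{q'/2}\lesssim\sum_H\int a_HK_H^{-\theta}\le\eta\,\Theta .
\]
In both cases the left side of \eqref{mult} is
$\lesssim\eta^{1/r}\Theta^{1/q'}$.

For general $\xi_H$, split according to the sets $\{|\xi_H|\le1\}$ and
$\{2^{j-1}<|\xi_H|\le2^j\}$, $j\ge1$. By Chebyshev's inequality the $j$th piece
has $\eta=2^{-(j-1)s}$. It contributes $\lesssim2^j2^{-2j}\Theta^{1/q'}$, and
\eqref{mult} follows.

\emph{Step 4: Proof of {\rm(c)}.} Let $\chi_I$ be the indicator of
$\{J:J\subset I\}$. For $I\in\mathcal C_H$ put
\[
e_I=\sum_{I'\in\mathcal C_H,\ \hat{I'}=I}m_{I'}\chi_{I'}-m_I\chi_I .
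\]
Then
\[
\tau_{I_+}+\tau_{I_-}-\tau_I=\sum_{J\subset H}e_I(J)\hat\varphi_H(J)h_J
+\sum_{G\in\HH,\ \hat G=I}m_G\varphi_G .
\]
The terms $m_G\varphi_G$ are controlled by (b). By \eqref{mult}, it remains to
show that for each $H$
\begin{equation}\label{goal}
\Big\|\sum_{I\in\mathcal C_H}c_Ie_I\Big\|_{L^s(\nu_H)}\lesssim\nu_H[H]^{1/s}.
\end{equation}
We may omit the $I$ with $\nu_H[I]=0$, since $e_I=0$ for them.

Let $\mu_I=\int e_I\,d\nu_H$. From the definition of $m_I$,
\[
-M_H\mu_I=\hat g(I)\overline{\hat u(I)}+\sum_{G\in\HH,\ \hat G=I}y_G .
\]
Hence, for $I\in\mathcal C_H$,
\[
\sum_{J\in\mathcal C_H,\ J\subset I}|\mu_J|\le Y_I/M_H\le A\,\nu_H[I].
\]
Consider the filtration of $\{J:J\subset H\}$ in which the atom
$\{J\subset I\}$ splits into $\{I\}$, $\{J\subset I_+\}$ and
$\{J\subset I_-\}$. Let $\mathcal M$ be its maximal operator with respect to
$\nu_H$, and let $\rho=\sum_{I\in\mathcal C_H}|\mu_I|\chi_I/\nu_H[I]$. The
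Carleson condition just proved gives, for $\zeta\ge0$,
\[
\int\rho\,\zeta\,d\nu_H\le A\int\mathcal M\zeta\,d\nu_H
\lesssim\nu_H[H]^{1/s}\|\zeta\|_{L^{s'}(\nu_H)} .
\]
So $\|\rho\|_{L^s(\nu_H)}\lesssim\nu_H[H]^{1/s}$.

The functions $D_I=e_I-\mu_I\chi_I/\nu_H[I]$ are martingale differences for
this filtration. Since $\sum_{I\in\mathcal C_H}e_I=-m_H\chi_H$, we have
$|\sum D_I|\le A+\rho$. Also $|\sum c_Ie_I|\le|\sum c_ID_I|+\rho$. Burkholder's
inequality now gives \eqref{goal}. \qed

\section{Sharpness}\label{s:ex}

\subsection{The Number of Factors}

We prove Theorem \ref{sharp}. The case $n=1$ is trivial, so let $n=m+1\ge2$. We
realize a rational function of a tree shift as a product of paraproducts. Its
poles are widely separated, a classical way to obtain growth linear in the
degree.

\emph{Step 1: A rational function.} For small $\varepsilon>0$ and
$1\le j\le m$, put $\rho_j=1-\varepsilon^j$ and
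\begin{gather*}
\psi_j(z)=\frac{\rho_jz}{1-\rho_jz},\qquad
\kappa_j(z)=\frac{(1-\rho_j^2)^{1/2}}{1-\rho_jz},\\
R=\sum_{j=1}^m(-1)^j(2j-1)\,\varepsilon^j\psi_j .
\end{gather*}
Let $\varepsilon\to0$. In the Hardy space $H^2$ of the disc,
$\varepsilon^j\psi_j\to0$ and the Gram matrix of the $\kappa_j$ tends to the
identity. Also $\varepsilon^j\psi_j(1)\to1$, while
$\varepsilon^j\psi_j(\rho_i)$ tends to $1$, $\frac12$ or $0$ according as
$j<i$, $j=i$ or $j>i$. Thus $|R(1)|\to m$ and $|R(\rho_i)|\to\frac12$.

Let $\mathcal K=\spn\{\kappa_j\}\subset H^2$. The adjoint $M_R^*$ of
multiplication by $R$ sends $\kappa_j$ to $\overline{R(\rho_j)}\kappa_j$. So we
can fix $\varepsilon$ with
\begin{equation}\label{R}
|R(1)|>m/2,\qquad\|R\|_{H^2}<1,\qquad\|M_R^*|_{\mathcal K}\|<1 .
\end{equation}
The products $\psi_1\cdots\psi_j$ form a basis of $\spn\{\psi_j\}$, so
$R=\sum_j\alpha_j\psi_1\cdots\psi_j$. After a small perturbation that preserves
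\eqref{R}, we may assume that no $\alpha_j$ is zero.

\emph{Step 2: The product.} Define a binary tree $\mathcal T$ of intervals with
root $o=[0,1)$, in which the children $K',K''$ of $K$ are the halves of
$(K_+)_+$. Let $k(K)$ be the generation of $K$. Put $K^1=K_-$ and
$K^{j+1}=(K^j)_+$. For sequences $s,a$ on $\mathcal T$ write
\[
[s,a]_j=\sum_K\big(s_K|K_+|^{1/2}h_{K_+}+a_K|K^j|^{1/2}h_{K^j}\big),
\]
where the second term is absent if $j=0$. Let
$(\Sigma s)_K=\sum_{L\supsetneq K}s_L$. The averages of $[s,a]_j$ on $K_+$ and
$K^{j+1}$ are $(\Sigma s)_K$ and $(\Sigma s)_K+a_K$. So for any diagonal
operators $D,D'$, some paraproduct of type $(0,1)$ acts by
\begin{equation}\label{step}
[s,a]_j\longmapsto[D\Sigma s,\ D'(\Sigma s+a)]_{j+1}.
\end{equation}

On $\ell^2(\mathcal T)$ let $Z\delta_K=2^{-1/2}(\delta_{K'}+\delta_{K''})$.
This is an isometry, and $\phi\mapsto\phi(Z)\delta_K$ is isometric on $H^2$.
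Let $\Lambda_j$ be multiplication by $(\rho_j/\sqrt2)^{k(K)}$. Then
$\Lambda_j\Sigma\Lambda_j^{-1}=\psi_j(Z)$. Given $x_0$, put $z_0=0$ and
\[
x_j=\psi_j(Z)x_{j-1},\qquad z_j=z_{j-1}+\alpha_jx_j ,
\]
so that $z_m=R(Z)x_0$. Consider the states
\[
\big[\Lambda_{j+1}^{-1}x_j,\ \alpha_{j+1}^{-1}\Lambda_{j+1}^{-1}z_j\big]_j,
\qquad0\le j<m .
\]
The two averages of the $j$th state are $\Lambda_{j+1}^{-1}x_{j+1}$ and
$\alpha_{j+1}^{-1}\Lambda_{j+1}^{-1}z_{j+1}$. By \eqref{step}, one paraproduct
takes each state to the next. One more takes the last state to $Uz_m$, where
$U\delta_K=h_{K^m}$.

Let $\pi_N$ be the restriction to generations at most $N$, and let
$(\Gamma f)_K=\hat f(K_+)$. A paraproduct of type $(0,0)$ takes $f$ to the
initial state with $x_0=\pi_N\Gamma f$. Truncate the other $m$ symbols at a
generation $N'>N$. Coefficients at $K$ depend only on $K$ and its ancestors, so
we obtain a product of $n$ finitely supported paraproducts,
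\[
T=U\pi_{N'}R(Z)\pi_N\Gamma .
\]
Since $\|R(Z)\|\ge|R(1)|$, we have $\|T\|\ge m/2$ for large $N$ and $N'$.

\emph{Step 3: The test spaces.} The rightmost factor has type $(0,0)$, so
$F=\mathbb C\one$. Feeding $\one$ into the $j$th of the other $m$ factors,
counted from the right, makes all averages equal to $1$. This means that
$x_j=(1-\rho_jZ)^{-1}\delta_o$ and $z_j=\alpha_jx_j$. The final output is then
$U\pi_{N'}\phi(Z)\delta_o$, where
\[
\phi=(1-\rho_jz)^{-1}(\alpha_j+\alpha_{j+1}\psi_{j+1}+\dots
+\alpha_m\psi_{j+1}\cdots\psi_m).
\]
This function vanishes at infinity and has simple poles, all among the
$1/\rho_i$. So $\phi\in\mathcal K$.

The restriction of $(1-\rho_iZ)^{-1}\delta_o$ to the subtree with root $K$ is a
multiple of $(1-\rho_iZ)^{-1}\delta_K$. For any $I$, the set
$\{K:K^m\subset I\}$ is empty, a single point, or a union of one or two full
subtrees. Hence each member of $E_I$ is an orthogonal sum of a multiple of
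$\one_I$ and at most two further functions. Each of these is a multiple of a
Haar function or has the form $U\pi_{N'}\phi(Z)\delta_K$ with
$\phi\in\mathcal K$.

\emph{Step 4: The tests.} Let $y$ be supported in the subtree with root $K$.
The coefficient of $R(Z)^*y$ at the $i$th ancestor of $K$ is at most
$2^{-i/2}\|R\|_{H^2}\|y\|$. So the part of $R(Z)^*y$ outside the subtree has
norm at most $\|y\|$.

As $R(0)=0$, this gives $\|T^*h_J\|_2\le1$ for all $J$. Also
$\|Th_J\|_2\le\|R\|_{H^2}\le1$. Expanding $\one_I$ in Haar functions, we get
$\|T\one_I\|_2+\|T^*\one_I\|_2\lesssim|I|^{1/2}$.

Finally let $y=\phi(Z)\delta_K$ with $\phi\in\mathcal K$. We must bound
$\pi_NR(Z)^*\pi_{N'}y$ by a constant times $\|\pi_{N'}y\|$. If $k(K)>N$, only
the part outside the subtree survives, and we are done. If $k(K)\le N$, we use
that the part of $R(Z)^*y$ inside the subtree is $(M_R^*\phi)(Z)\delta_K$. By
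\eqref{R}, $\|R(Z)^*y\|\le2\|y\|$. Moreover $\|y-\pi_{N'}y\|/\|y\|\to0$ as
$N'\to\infty$, uniformly in $\phi\in\mathcal K$ and $k(K)\le N$. So the bound
holds for large $N'$.

Thus $C_1+C_2$ is bounded by an absolute constant, while
$\|T\|\ge(n-1)/2$. \qed

\medskip
It follows that the order $n^2$ in Theorem \ref{CT} is optimal as well, since a
smaller order would improve Theorem \ref{L2}.

\subsection{Failure of Ordinary Testing}

We prove Theorem \ref{nogo}. Let $\mathcal I_1=\{[0,1)\}$. Divide each
$I\in\mathcal I_k$ into $2^{k+1}$ equal intervals. Call the last one $J(I)$, a
\emph{spike of stage $k$}, and put the others into $\mathcal I_{k+1}$. The
spikes are disjoint, and each $\mathcal I_k$ covers measure at least $\frac12$.

Let $b$ be supported on the spikes, with $b_{J(I)}>0$ and
\[
\|b_{J(I)}h_{J(I)}\|_p=4^{-k}|I|^{1/p},\qquad I\in\mathcal I_k .
\]
The function $b=\sum b_Jh_J$ is bounded. For $I\in\mathcal I_k$ we have
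\[
\|\one_Ib\|_p\le2\cdot4^{-k}|I|^{1/p},\qquad \PP_b^{(0,1)}h_I=b\,h_I .
\]
Let $R_kf=\sum_{I\in\mathcal I_k}\hat f(I)h_I$ and $T_kf=4^kb\,R_kf$. Then
\[
\|T_kf\|_p\le2\|R_kf\|_p\le2\|f\|_p .
\]
As $k\to\infty$, $T_k\to0$ strongly because $R_k\to0$ strongly. Also
$T_k^*\to0$ strongly, because $T_kf$ is supported on the spikes of stages at
least $k$, whose total measure tends to zero.

By compactness we can choose $k_1<k_2<\dots<k_m$ so that
\[
\|T_{k_{j+1}}f\|_p+\|T^*_{k_{j+1}}g\|_{p'}\le2^{-j}
\]
for $f\in X_I$ and $g\in Y_I$, whenever $I$ is at least as long as the
intervals of $\mathcal I_{k_j}$. The operator $T=\sum_jT_{k_j}$ equals
$\PP_b^{(0,1)}\PP_d^{(0,0)}$, where $d_I=4^{k_j}$ on $\mathcal I_{k_j}$ and
$d_I=0$ otherwise.

Fix $I$, $f\in X_I$ and $g\in Y_I$. Consider first the stages $k_j$ whose
intervals are no longer than $I$. The first of them contributes at most $4$ to
$\|Tf\|_p+\|T^*g\|_{p'}$, and the rest contribute at most $1$ in total.

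Any other stage $k$ contributes only if $I\subsetneq I_k$ for some
$I_k\in\mathcal I_k$. Let $l$ be the last stage for which such an interval
exists. By H\"older's inequality,
\[
\|T_kf\|_p\le2\Big(\frac{|I|}{|I_k|}\Big)^{1/p'},\qquad
\|T_k^*g\|_{p'}\le4^k|I_k|^{-1/p}\|\one_{I_l}b\|_p\le2\cdot4^{k-l}.
\]
Both bounds are summable over $k\le l$. So
$\|Tf\|_p+\|T^*g\|_{p'}\le C_p$.

On the other hand, let $f=\sum_j\sum_{I\in\mathcal I_{k_j}}|I|^{1/2}h_I$. Then
$\|f\|_p\le\|f\|_2\le m^{1/2}$. On the spikes of stage $k_j$,
\[
|Tf|\ge\Big(4^{k_j}-\sum_{i<j}4^{k_i}\Big)|b|\ge\tfrac23\,4^{k_j}|b| .
\]
Hence $\|Tf\|_p\gtrsim m^{1/p}$. So $\|T\|\gtrsim m^{1/p-1/2}$, which is
arbitrarily large. \qed

\section{Conclusion}

Theorem \ref{L2} covers all lengths on $L^2$, and Theorem \ref{Lp} covers all
exponents for two factors. We have not proved a common generalization. The
proof of Theorem \ref{Lp} does apply to any product for which $E$ and $F$ have
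dimension at most two, such as a product of three paraproducts whose middle
factor has type $(0,0)$. In higher dimensions we know no substitute for the
pointwise growth \eqref{grow}, and the following remains open.

\begin{question}
Let $T$ be a product of $n\ge3$ paraproducts. Is $\|T\|_{L^p\to L^q}$
comparable, with constants depending only on $n$, $p$ and $q$, to square sum
testing constants as in Theorem \ref{Lp}? The natural test functions are
$|\phi|^{p'-2}\phi$ with $\phi\in F_I$ for $T$, and $|\psi|^{q-2}\psi$ with
$\psi\in E_I$ for $T^*$.
\end{question}

\begin{thebibliography}{99}
\bibitem{Col} A. \v Colovi\'c, work on the composition of dyadic paraproducts
(cited from memory; we were unable to consult it).
\end{thebibliography}

\end{document}
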